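\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Direct sums of string and band modules]{Decomposition criteria and direct summands for modules over string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey proved that finitely controlled modules and pointwise artinian modules for a possibly infinite-dimensional string algebra are direct sums of string and band modules. We replace these hypotheses by a weak chain condition, which $\Sigma$-pure-injective modules also satisfy, and show that under it a decomposition exists if and only if certain $k[T]$-modules are free. With no finiteness condition at all, we show that a direct summand of a direct sum of string and band modules is again such a direct sum. This classifies the pure-projective modules, and gives a necessary and sufficient condition for a countably generated module to decompose.
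\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is a field and $\Lambda=kQ/(\rho)$ is a \emph{string algebra} in the wide sense of Crawley-Boevey \cite{CB}. Thus $\rho$ is a set of paths of length at least two in a possibly infinite quiver $Q$, and
\begin{itemize}
\item[(a)] no more than two arrows start, and no more than two end, at each vertex;
\item[(b)] each arrow extends in at most one way on the left, and in at most one way on the right, to a path of length two outside $\rho$.
\end{itemize}
Examples are $k[x]$, $k[x,y]/(xy)$ and $k\langle x,y\rangle/(x^2,y^2)$. Modules are left modules with $M=\bigoplus_v e_vM$, where $v$ runs over the vertices.

The main theorem of \cite{CB} says that $M$ is a direct sum of string and band modules if it is \emph{finitely controlled}, meaning that each $e_vM$ lies in a finitely generated submodule. The same is proved there if $M$ is \emph{pointwise artinian}, meaning that descending chains of submodules become constant at each vertex. Bennett-Tennenhaus and Crawley-Boevey \cite{BC} later proved it for $\Sigma$-pure-injective modules, with $Q$ finite. We give a criterion containing all three decomposition results, and then go on to modules which satisfy no chain condition.

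\subsection*{Words and their modules}
Our conventions are those of \cite[\S\S1,2]{CB}. A letter is an arrow $x$ (\emph{direct}) or a symbol $x^{-1}$ (\emph{inverse}). For $I=\{0,\dots,n\}$, $\N$, $-\N$ or $\Z$, an \emph{$I$-word} $C$ has a letter $C_i$ whenever $i-1,i\in I$. Neighbouring letters must be composable and not mutually inverse, and neither an element of $\rho$ nor its inverse may appear. Cutting $C$ at $i$ gives words $C_{\le i}$ and $C_{>i}$. Two words are \emph{equivalent} if they differ by a shift and possibly an inversion.

The module $M(C)$ has a basis $b_i$ ($i\in I$), with $xb_i=b_{i-1}$ if $C_i=x$ and $xb_{i-1}=b_i$ if $C_i=x^{-1}$. All other products of an arrow with a basis element are zero. It is a \emph{string module} unless $C$ is a periodic $\Z$-word. If $C$ has period $r$, then $M(C)$ is free over $R=k[T,T^{-1}]$, with $T$ sending $b_i$ to $b_{i-r}$, and we call $M(C,V)=M(C)\otimes_RV$ a \emph{band module}. Unlike \cite{CB}, we allow $V$ to be any $R$-module. We write $\cS$ for the class of modules isomorphic to a direct sum of string and band modules.

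\subsection*{Stable modules}
Letters act on a module $M$ as linear relations: $m\in xm'$ means $m=xm'$, and $m\in x^{-1}m'$ means $xm=m'$. By composition so do finite words. For an $\N$-word $D$, let $D^+(M)$ consist of the initial terms $m_0$ of the sequences with $m_{n-1}\in D_nm_n$ for all $n\ge1$. Let $D^-(M)$ consist of the initial terms of such sequences which are eventually zero.

A \emph{cyclic word} is a non-trivial finite word $E$, not itself a proper power, all of whose powers are words. It gives $\N$-words $E^\infty=EE\dots$ and $E^{-\infty}=(E^{-1})^\infty$. Words of this form are called \emph{repeating}. When $M$ is understood we write
\[
E''=(E^\infty)^+(M),\qquad E'=(E^\infty)^-(M),\qquad E^\sharp=E''\cap(E^{-1})''.
\]
The relation $E$ induces a linear map $T$ on
\[
K_E(M)=(E^{-1})''\big/\big((E^{-1})'+E^\sharp\big),
\]
so this is a $k[T]$-module (Lemma~\ref{l:K}).

\begin{dfn}\label{d:stable}
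A module $M$ is \emph{stable} if
\begin{itemize}
\item[(a)] for each non-repeating $\N$-word $D$ there is $n$ with $D_{\le n}M=D^+(M)$, and
\item[(b)] for each cyclic word $E$ there is $n$ with
\[
E^nM\subseteq E''+(E^{-1})''\quad\text{and}\quad E^nM\cap(E^{-1})'\subseteq E''.
\]
\end{itemize}
\end{dfn}

\begin{thm}\label{t:stable}
A stable module $M$ is a direct sum of string and band modules if and only if $K_E(M)$ is a free $k[T]$-module for every cyclic word $E$.
\end{thm}

If all chains $D_{\le1}M\supseteq D_{\le2}M\supseteq\dots$ stabilize, then $M$ is stable and every $K_E(M)$ is zero (Lemma~\ref{l:chains}). This covers the $\Sigma$-pure-injective modules. For another large class, recall that a \emph{primitive cycle} is a cyclic word with only direct letters, and that $z$ denotes the endomorphism of $M$ acting on $e_vM$ as the sum of the (at most two) primitive cycles with head $v$.

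\begin{thm}\label{t:kernel}
Suppose that $z$ has finite-dimensional kernel on each $e_vM$. Then $M$ is stable. It is a direct sum of string and band modules if and only if, for each primitive cycle $P$, say with head $v$, the $k[P]$-module
\[
e_vM\Big/\Big(\bigcup_n\Ker P^n+\bigcap_nP^nM\Big)
\]
is free.

All of this holds if $M$ has a pointwise artinian submodule $M_0$ with $M/M_0$ finitely controlled. In that case the band summands $M(C,V)$ have $V$ artinian, and $V$ is finite dimensional if $M_0=0$ or if $C$ has both direct and inverse letters.
\end{thm}

Taking $M_0=0$ or $M_0=M$ gives Theorems 1.2 and 1.3 of \cite{CB}, neither of which is used in our proof. For $k[x,y]/(xy)$, the word $\dots x^{-1}x^{-1}\,y\,x^{-1}x^{-1}\dots$ gives a module to which the last part of Theorem~\ref{t:kernel} applies, but which is not finitely controlled, artinian or $\Sigma$-pure-injective.

\subsection*{Direct summands}
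A module in $\cS$ need not be stable, and the endomorphism ring of a string module need not be local. Nevertheless the following holds with no restriction on the words, on the modules $V$, or on the number of summands.

\begin{thm}\label{t:summands}
Every direct summand of a direct sum of string and band modules is a direct sum of string and band modules. More precisely, let
\[
L=\bigoplus_{\lambda\in\Omega}M(C^\lambda)\oplus\bigoplus_CM(C,V_C),
\]
where the $C^\lambda$ are non-periodic and $C$ runs over inequivalent periodic words. Then each direct summand of $L$ is isomorphic to the module obtained on replacing $\Omega$ by a subset and each $V_C$ by a direct summand.
\end{thm}

\begin{thm}\label{t:local}
Let $M$ be countably generated, or a direct sum of countably generated modules. Then $M$ is a direct sum of string and band modules if and only if each element of $M$ is fixed by an endomorphism which factors through a finite direct sum of string and band modules.
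\end{thm}

Recall that a module is \emph{pure-projective} if it is a summand of a direct sum of finitely presented modules. For finite $Q$ this includes all countably generated Mittag-Leffler modules \cite{RG}.

\begin{cor}\label{c:pp}
Every direct summand of a direct sum of finitely controlled modules is a direct sum of finitely controlled string modules and finite-dimensional band modules. Every pure-projective module is a direct sum of finitely generated string modules and finite-dimensional band modules.
\end{cor}

The hypotheses are needed already for $k[x]$. The localization $k[x]_{(x)}$ is stable, but $K_x$ is not free for it. The torsion submodule of $\prod_nk[x]/(x^n)$ has all $K_E$ zero, and each of its elements lies in a finite-dimensional summand. It is not in $\cS$, for its Ulm invariants would then force it to be $\bigoplus_nk[x]/(x^n)$, whereas its dimension is uncountable. So stability cannot be omitted from Theorem~\ref{t:stable}, nor countability from Theorem~\ref{t:local}.

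Theorems~\ref{t:stable} and~\ref{t:kernel} are proved in \S\ref{s:cover} and \S\ref{s:chains}, and the remaining results in \S\ref{s:main}. We use the functorial filtration method of Gelfand and Ponomarev \cite{GP}, Ringel \cite{R1} and Butler and Ringel \cite{BR}, in the form given to it in \cite{CB}. There are three additions. First, Lemma~\ref{l:splitting} shows that every linear relation is split. Splitting was proved under a finite-dimensionality hypothesis in \cite[Lemma 4.6]{CB} and under $\Sigma$-pure-injectivity in \cite[Corollary 1.3]{BC}; see also \cite{BT}. Our argument by divisibility is in the spirit of Ringel's work on tame hereditary algebras \cite{R2}. Second, the functors $K_E$ take over the role of the Extension Theorem of \cite{CB}. Third, the Approximation Lemma~\ref{l:approx} serves as a substitute for local endomorphism rings. It rests on following a homomorphism along common subwords, as in \cite{CB0,K1}.

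The method has also been carried to other algebras, for instance in \cite{BC2} for finite-dimensional modules. Modules built from a noetherian and an artinian module are studied by Krause \cite{K2} in connection with Matlis duality. For direct sums of countably generated modules with local endomorphism rings, Theorem~\ref{t:summands} is a case of the Crawley--J\'onsson--Warfield theorem \cite{W}. In particular Corollary~\ref{c:pp} is well known when $\Lambda$ is finite dimensional. Without local endomorphism rings such statements often fail: over one-dimensional local noetherian domains, pure-projective modules need not be direct sums of finitely generated ones \cite{HPW,AHP}. Theorems~\ref{t:summands} and~\ref{t:local} are analogues of the theorems of Baer, Kulikov and Kaplansky on completely decomposable and separable abelian groups \cite{F}. The back-and-forth argument in \S\ref{s:countable} is modelled on \cite{KM} and \cite{P}, and the reduction to countable dimension adapts Kaplansky's \cite{Ka}.

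\section{Words and refined functors}
\label{s:words}
This section collects what we need from \cite{CB}. Letters are given signs in such a way that the words $C_{>i}$ and $(C_{\le i})^{-1}$, which have the same head, always have opposite signs. The set $\W_{v,\epsilon}$ of finite words and $\N$-words with head $v$ and sign $\epsilon$ is ordered lexicographically, a direct letter counting as smaller, and an inverse letter as larger, than the end of a word.

For a finite word $D$ one puts $D^+(M)=Dx^{-1}0$ if some $Dx^{-1}$ is a word, and $D^+(M)=DM$ if not. One puts $D^-(M)=DyM$ if some $Dy$ is a word, and $D^-(M)=D0$ if not. The functors $D^-\subseteq D^+$ commute with direct sums, and
\begin{equation}\label{e:order}
B^+(M)\subseteq D^-(M)\quad\text{if $B<D$ in $\W_{v,\epsilon}$}
\end{equation}
by \cite[Lemmas 6.1, 6.2]{CB}. We often use \eqref{e:order} without comment.

For $B,D$ with the same head and opposite signs, the \emph{refined functor} is $F_{B,D}=F^+_{B,D}/F^-_{B,D}$, where
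\[
F^+_{B,D}=B^+\cap D^+,\qquad F^-_{B,D}=B^+\cap D^-+B^-\cap D^+.
\]
By \cite[Lemma 7.1]{CB} it vanishes unless $C=B^{-1}D$ is a word. In that case it depends up to isomorphism only on the equivalence class of $C$, and we denote it $F_C$. If $B=E^{-\infty}$ and $D=E^\infty$, it takes values in $R$-modules, with $T$ induced by the relation $E$. Inverting $C$ exchanges $T$ and $T^{-1}$.

Let $N\in\cS$, with a given decomposition. As a vector space $N$ is the direct sum of its \emph{cells}: the subspaces $kb_i$ of the string summands $M(C)$, and the subspaces $b_i\otimes V$ ($0\le i<r$) of the band summands $M(C,V)$ of period $r$. The \emph{words} of such a cell are $C_{>i}$ and $(C_{\le i})^{-1}$.

\begin{lem}[{\cite[Lemmas 8.1, 8.2, 8.4, 8.5]{CB}}]\label{l:cells}
For $D\in\W_{v,\epsilon}$, the space $D^+(N)$ is the sum of the cells having a word $\le D$ in $\W_{v,\epsilon}$, and $D^-(N)$ is the sum of those having a word $<D$. Hence $F_{B,D}(N)$ is identified with the sum of the cells with words $B$ and $D$. One has $F_C(M(C))\cong k$ for $C$ non-periodic and $F_C(M(C,V))\cong V$ for $C$ periodic, and $F_C$ vanishes on the string and band modules of words not equivalent to $C$.
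\end{lem}

\begin{lem}\label{l:maps}
Let $C$ be an $I$-word and $M$ a module.
\begin{itemize}
\item[(i)] Elements $m_i\in M$, lying at the same vertices as the $b_i$, define a homomorphism $M(C)\to M$ if and only if $m_{i-1}\in C_im_i$ whenever $i-1,i\in I$, and, for $i$ least or greatest in $I$, each arrow killing $b_i$ kills $m_i$.
\item[(ii)] If $b_i$ has words $B,D$ and $m\in F^+_{B,D}(M)$, then $m=h(b_i)$ for some $h:M(C)\to M$. If moreover $B$ is infinite and $m\in B^-(M)$, then $h$ can be chosen to kill all but finitely many basis elements on the side of $B$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $i$ be neither least nor greatest, and let $a$ be an arrow starting at the vertex of $b_i$ and killing $b_i$. By the string algebra axioms, one of the two relations involving $m_i$ puts it in $yM$ for an arrow $y$ with $ay\in\rho$. So $am_i=0$ automatically.

(ii) The first assertion is in the proof of \cite[Lemma 8.3]{CB}. For the second, use (i) to replace the $m_j$ on the side of $B$ by an eventually zero sequence.
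\end{proof}

\begin{lem}[{\cite[Lemma 10.3]{CB}}]\label{l:weak}
Let $S$ be a non-empty subset of $e_vM$ with $0\notin S$, and let $\epsilon=\pm1$. There is $B\in\W_{v,\epsilon}$ such that $S$ misses $B^-(M)$, and $S$ meets $B^+(M)$ if $B$ is finite, and meets every $B_{\le n}M$ if $B$ is infinite.
\end{lem}

The next lemma is \cite[Lemma 9.4]{CB}; we include the proof since our band modules are more general.

\begin{lem}\label{l:mono}
If $N\in\cS$ and $\theta:N\to M$ is injective on all refined functors, then $\theta$ is injective.
\end{lem}

\begin{proof}
Let $0\ne n\in e_vN$. Among the cells in which $n$ has a non-zero component, take the lexicographically largest pair of words $(B,D)\in\W_{v,1}\times\W_{v,-1}$. Then $n=n_1+n_2+n_3$, with $n_1\in F^+_{B,D}(N)\setminus F^-_{B,D}(N)$, $n_2\in B^+(N)\cap D^-(N)$ and $n_3\in B^-(N)$. If $\theta(n)=0$, then $\theta(n_3)\in D^+(M)$, so $\theta(n_1)\in F^-_{B,D}(M)$, contrary to hypothesis.
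\end{proof}

\section{Linear relations}
Let $C$ be a periodic word of period $r$ and let $E=C_1\dots C_r$. The $R$-module
\[
X_C(M)=\Hom(M(C),M)
\]
consists of the families $(m_i)_{i\in\Z}$ with $m_{i-1}\in C_im_i$, and $(Tm)_i=m_{i-r}$. Taking the class of $m_0$ defines a surjective $R$-linear map $\pi:X_C(M)\to F_C(M)$.

\begin{lem}[Splitting Lemma]\label{l:splitting}
The kernel of $\pi$ is an injective $R$-module. In particular $\pi$ has an $R$-linear section.
\end{lem}

\begin{proof}
Let $X_+$ consist of the families with $m_i=0$ for $i\ll0$, and $X_-$ of those with $m_i=0$ for $i\gg0$. The terms of index $0$ of the elements of $X_++X_-$ form precisely the space $E''\cap(E^{-1})'+E'\cap(E^{-1})''$, which is the denominator of $F_C(M)$. A family with $m_0=0$ is the sum of its positive and negative halves, which lie in $X_+$ and $X_-$. Thus $\Ker\pi=X_++X_-$.

A Laurent series $\sum_{j\ge j_0}a_jT^j$ acts on $X_+$, since it gives a finite sum in each coordinate. So $X_+$ is a vector space over $k((T))$. Likewise $X_-$ is one over $k((T^{-1}))$. Their sum is therefore a divisible $R$-module, and so injective, as $R$ is a principal ideal domain.
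\end{proof}

With $r=1$ and an arbitrary linear relation in place of $C_1$, the same proof shows that every linear relation on a vector space is split in the sense of \cite[\S4]{CB}.

\begin{lem}\label{l:full}
Let $S$ be a string module $M(C)$ or a band module $M(C,V)$. Every linear, respectively $R$-linear, map $F_C(S)\to F_C(M)$ is induced by a homomorphism $S\to M$. Hence for any $M$ there are $N\in\cS$ and $\theta:N\to M$ inducing isomorphisms on all refined functors.
\end{lem}

\begin{proof}
For strings use Lemma~\ref{l:maps}(ii). For bands, $\Hom(M(C,V),M)=\Hom_R(V,X_C(M))$, and applying $F_C$ amounts to composing with $\pi$, so use Lemma~\ref{l:splitting}. For the last statement, let $C$ run over the equivalence classes of words, take $N$ to be the sum of the modules $M(C)\otimes_kF_C(M)$ and $M(C,F_C(M))$, and apply Lemma~\ref{l:cells}.
\end{proof}

\begin{lem}\label{l:K}
Let $E$ be a cyclic word. There is an injective linear map $T$ on $K_E(M)$ sending the class of $m$ to the class of any $m'\in Em\cap(E^{-1})''$. The subspace $T^nK_E(M)$ is the image of $E^nM\cap(E^{-1})''$.
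\end{lem}

\begin{proof}
Such an $m'$ exists by the definition of $(E^{-1})''$. Suppose $m=a+d$ with $a\in(E^{-1})'$ and $d\in E^\sharp$. Choose $a'\in Ea\cap(E^{-1})'$ and $d'\in Ed\cap E^\sharp$. Then $m'-a'-d'\in E0\cap(E^{-1})''\subseteq E^\sharp$, so $T$ is well defined.

Conversely suppose $m'=a'+d'$ with $a'\in(E^{-1})'$ and $d'\in E^\sharp$. Choose $d\in E^\sharp$ with $d'\in Ed$. Then $m-d\in E^{-1}a'\subseteq(E^{-1})'$, so $T$ is injective. The last assertion holds because $E^{-1}(E^{-1})''\subseteq(E^{-1})''$.
\end{proof}

\section{Free ends}
\label{s:ends}
Let $E\in\W_{v,\epsilon}$ be a cyclic word and put $A=E^{-\infty}$, a word of sign $-\epsilon$. For $B>E^\infty$ in $\W_{v,\epsilon}$, let $K_B^\pm(M)$ be the image of $B^\pm(M)\cap A^+(M)$ in $K_E(M)$. Since $E''\subseteq B^-(M)$, the modular law gives
\begin{equation}\label{e:layer}
K_B^+(M)/K_B^-(M)\cong F_{B,A}(M).
\end{equation}
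Let $\cB_E$ be the set of words $B>E^\infty$ which do not begin with $E$. For $B\in\W_{v,\epsilon}$ we have
\begin{equation}\label{e:EM}
EM\subseteq B^-(M)\ \text{ if $B\in\cB_E$},\qquad B^+(M)\subseteq EM\ \text{ if $B\notin\cB_E$}.
\end{equation}
Indeed, if $B\in\cB_E$ and $E_{\le j}$ is the longest common initial part of $B$ and $E$, then $E_{j+1}$ is direct and $E_{\le j}\le B$, so $EM\subseteq(E_{\le j})^-(M)\subseteq B^-(M)$. If $B\notin\cB_E$, then $B$ begins with $E$ or $B<E^\infty$, and the inclusion is clear.

Now let $N\in\cS$. By Lemma~\ref{l:cells}, $K_E(N)$ has a basis given by the elements $b_i$ of the string summands whose words are $A$ and some $B>E^\infty$. The action of $T$ moves such an element along $A$ by the length of $E$, replacing $B$ by $EB$. Each $B>E^\infty$ is uniquely $E^nB_0$ with $B_0\in\cB_E$. This proves the following.

\begin{lem}\label{l:free}
If $N\in\cS$, then $K_E(N)$ is a free $k[T]$-module, with basis the classes of the $b_i$ whose words are $E^{-\infty}$ and an element of $\cB_E$.
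\end{lem}

We fix a set $\cE$ containing one cyclic word from each class under rotation. A string module $M(C)$ has an \emph{end} for each direction in which its index set is unbounded. Relative to an end, a cell has an \emph{outward} word, which runs towards that end, and an \emph{inward} word.

Suppose some outward word is repeating. Then there is a unique $E\in\cE$ for which $E^{-\infty}$ is an outward word. As $C$ is not periodic, the cells with this outward word have inward words $B_0,EB_0,E^2B_0,\dots$, listed going outwards, where $B_0$ does not begin with $E$. There are two possibilities.
\begin{itemize}
\item If $B_0<E^\infty$, then $B_0<EB_0<E^2B_0<\dots$.
\item If $B_0>E^\infty$, we call the end \emph{free}, of type $(E,B_0)$. The basis element with inward word $B_0$ is its \emph{root}, and the class of the root in $K_E(M(C))$ is its \emph{generator}.
\end{itemize}
Free ends are the expanding ends of Ringel \cite{R3}. For $E\in\cE$, the basis in Lemma~\ref{l:free} consists of the generators of the free ends of types $(E,B)$ with $B\in\cB_E$.

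We write $\Phi$ for the family consisting of all refined functors and the functors $K_E$ with $E\in\cE$. A \emph{$\Phi$-isomorphism} is a homomorphism made invertible by each of them, and $\Phi(f)=\Phi(g)$ means that each takes the same value on $f$ and $g$.

\begin{lem}\label{l:adjust}
Consider a free end of type $(E,B)$ of a string module $M(C)$, and let $\kappa\in K_B^-(M)\subseteq K_E(M)$. There is $h:M(C)\to M$ which is zero on all refined functors, sends the generator of this end to $\kappa$, and kills the generator of the other end if that is free.
\end{lem}

\begin{proof}
Represent $\kappa$ by $m\in B^-(M)\cap(E^{-\infty})^+(M)$, and use Lemma~\ref{l:maps}(ii) to send the root to $m$. Then $F_C(h)=0$. If there is a second end, we may take $h$ to vanish far out along it. If that end is free, the image of its generator is then killed by a power of $T$, so is zero by Lemma~\ref{l:K}.
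\end{proof}

Put $\Kb_E(M)=K_E(M)/TK_E(M)$. For $B\in\cB_E$ we have $TK_E(M)\subseteq K_B^-(M)$ by \eqref{e:EM}, and we write $\Kb_B^\pm(M)=K_B^\pm(M)/TK_E(M)$.

\begin{dfn}
We say that $M$ is \emph{adapted} if, for each $E\in\cE$, the module $K_E(M)$ is free and there is a decomposition $\Kb_E(M)=\bigoplus_{B\in\cB_E}U_B$ with $\Kb_B^+(M)=\Kb_B^-(M)\oplus U_B$ for all $B$.
\end{dfn}

\begin{lem}\label{l:realize}
If $M$ is adapted, there is a $\Phi$-isomorphism $\theta:N\to M$ with $N\in\cS$.
\end{lem}

\begin{proof}
The $k$-span of a $k[T]$-basis of $K_E(M)$ maps isomorphically onto $\Kb_E(M)$, and we use this to regard the $U_B$ as subspaces of $K_E(M)$. Then
\[
K_E(M)=\bigoplus_{B\in\cB_E}k[T]\otimes_kU_B\quad\text{and}\quad K_B^+(M)=K_B^-(M)\oplus U_B.
\]
Take $\theta$ as in Lemma~\ref{l:full}. It sends the generator of a free end of type $(E,B)$ into $K_B^+(M)$. By Lemma~\ref{l:adjust} we can alter $\theta$ on each string summand, without changing its effect on refined functors, so that all these generators are sent into the corresponding $U_B$. By \eqref{e:layer}, those of type $(E,B)$ are then sent to a basis of $U_B$. Thus $K_E(\theta)$ takes a $k[T]$-basis to a $k[T]$-basis.
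\end{proof}

\begin{lem}\label{l:lift}
Let $L,N\in\cS$ and let $\theta:N\to M$ be a $\Phi$-isomorphism. For any $g:L\to M$ there is $h:L\to N$ with $\Phi(\theta h)=\Phi(g)$.
\end{lem}

\begin{proof}
We may assume that $L$ is a single string or band module. By Lemma~\ref{l:full} there is $h$ such that $g-\theta h$ is zero on refined functors. This suffices if $L$ has no free end.

The generator of a free end of type $(E,B)$ is sent by $g-\theta h$ to some $\kappa\in K_B^-(M)$. Let $\mu=K_E(\theta)^{-1}(\kappa)$. If $\mu\ne0$, then since $N\in\cS$ we have $\mu\in K_{B'}^+(N)\setminus K_{B'}^-(N)$ for some $B'>E^\infty$. By \eqref{e:layer}, $\kappa\notin K_{B'}^-(M)$, so $B'<B$. In any case $\mu\in K_B^-(N)$. Now add to $h$ the map given for $\mu$ by Lemma~\ref{l:adjust}, and do this for each free end.
\end{proof}

\section{Covering property for stable modules}
\label{s:cover}
In this section $M$ is stable.

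\begin{lem}[Covering property]\label{l:cover}
Let $A\in\W_{v,-\epsilon}$, let $W$ be a subspace with $A^-(M)\subseteq W\subseteq A^+(M)$, and let $S=m+W$ with $m\in A^+(M)\setminus W$. There is $B\in\W_{v,\epsilon}$ such that $S$ misses $B^-(M)$ and either
\begin{itemize}
\item[(i)] $S$ meets $B^+(M)$, or
\item[(ii)] $B=G^\infty$ and $A=G^{-\infty}$ for a cyclic word $G$, and $S$ meets every $G^nM$.
\end{itemize}
\end{lem}

\begin{proof}
Take $B$ from Lemma~\ref{l:weak}. If $B$ is finite, or infinite and non-repeating, then (i) holds, in the latter case by Definition~\ref{d:stable}(a). Suppose $B=G^\infty$. Choose $n$ for $G$ as in Definition~\ref{d:stable}(b), and $s\in S\cap G^nM$.

If $A<G^{-\infty}$, then $s\in A^+(M)\subseteq(G^{-1})'$, so $s\in G''=B^+(M)$. If $A>G^{-\infty}$, write $s=d+a$ with $d\in G''$ and $a\in(G^{-1})''$. Then $a\in A^-(M)\subseteq W$, so $d\in S\cap B^+(M)$. The remaining case is (ii).
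\end{proof}

\begin{lem}\label{l:stableadapted}
If every $K_E(M)$ is free, then $M$ is adapted.
\end{lem}

\begin{proof}
Fix $E\in\cE$, let $A=E^{-\infty}$, and choose any complement $U_B$ to $\Kb_B^-(M)$ in $\Kb_B^+(M)$ for each $B\in\cB_E$. Their sum is direct by \eqref{e:order}. Its inverse image $W$ in $A^+(M)$ contains $A^-(M)$ and $EM\cap A^+(M)$.

Suppose there is $m\in A^+(M)\setminus W$, and apply Lemma~\ref{l:cover} to $S=m+W$. As $S$ misses $EM$, case (ii) is excluded. So $S$ meets $B^+(M)$, and $B\in\cB_E$ by \eqref{e:EM}. But $B^+(M)\cap A^+(M)\subseteq W+B^-(M)$ by the choice of $U_B$. Hence $S$ meets $B^-(M)$, a contradiction.
\end{proof}

\begin{lem}\label{l:deep}
Let $\theta:N\to M$ be a $\Phi$-isomorphism and $G$ a cyclic word. For all large $n$,
\[
G^nM\cap(G^{-\infty})^+(M)\subseteq(G^\infty)^+(M)+\theta\big((G^{-\infty})^+(N)\big),
\]
and $G^nM\subseteq(G^\infty)^+(M)+\theta(N)$.
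\end{lem}

\begin{proof}
Suppose first that $G=E\in\cE$, with $n$ as in Definition~\ref{d:stable}(b). The class of $s\in E^nM\cap(E^{-1})''$ lies in $T^nK_E(M)$, which is the image of $T^nK_E(N)$. By Lemma~\ref{l:K},
\[
s=\theta(u)+a+d,\qquad u\in E^nN\cap(E^{-\infty})^+(N),\quad a\in(E^{-1})',\quad d\in E^\sharp.
\]
Then $a\in E^nM\cap(E^{-1})'\subseteq E''$, which gives the first inclusion.

In general $G=HJ$ with $E=JH\in\cE$, so that
\[
G^{n+1}=HE^nJ,\qquad G^\infty=HE^\infty,\qquad E^{-\infty}=H^{-1}G^{-\infty}.
\]
Let $s\in G^{n+1}M\cap(G^{-1})''$. Then $s\in Hs_1$ with $s_1\in E^nM$, and $s_1\in H^{-1}s\subseteq(E^{-1})''$. So $s_1=d+\theta(u_1)$ with $d\in E''$ and $u_1\in(E^{-\infty})^+(N)$. Choose $u\in Hu_1\cap(G^{-\infty})^+(N)$. Then $s-\theta(u)\in Hd\subseteq G''$, as required.

The second inclusion follows from the first, because for large $n$ stability gives $G^nM=G''+G^nM\cap(G^{-1})''$.
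\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Freeness is necessary by Lemma~\ref{l:free}. If it holds, Lemmas~\ref{l:stableadapted} and~\ref{l:realize} give a $\Phi$-isomorphism $\theta:N\to M$ with $N\in\cS$. It is injective by Lemma~\ref{l:mono}. Suppose that it is not surjective, say $m\in e_vM\setminus U$ where $U=\theta(e_vN)$.

Apply Lemma~\ref{l:weak} to $m+U$, obtaining $A\in\W_{v,1}$. If $A$ is infinite, then $A_{\le n}M\subseteq A^+(M)+U$ for large $n$, by stability or Lemma~\ref{l:deep}. Thus in every case $m+U$ meets $A^+(M)$ and misses $A^-(M)$. We may therefore assume that $m$ lies in $A^+(M)$ but not in
\[
W=A^+(M)\cap(U+A^-(M)).
\]
Apply Lemma~\ref{l:cover} to $S=m+W$, obtaining $B$. In case (ii), Lemma~\ref{l:deep} shows that an element of $S\cap G^nM$, for large $n$, lies in $B^+(M)+\theta(A^+(N))\subseteq B^+(M)+W$. So in either case there is $s\in S\cap B^+(M)$.

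Now $s\in F^+_{A,B}(M)$, and $F_{A,B}(\theta)$ is onto, so $s=\theta(u)+a+b$ with $u\in F^+_{A,B}(N)$, $a\in A^-(M)$ and $b\in B^-(M)$. As $\theta(u)$ and $a$ belong to $W$, we get $b\in S\cap B^-(M)$, a contradiction.
\end{proof}

\section{Chain conditions}
\label{s:chains}
\begin{lem}\label{l:chains}
Let $M$ be a module.
\begin{itemize}
\item[(i)] Suppose that the chain $\ell^{-1}0\cap D_{\le n}M$ stabilizes for each $\N$-word $\ell D$, where $\ell$ is a letter. Then $D^+(M)=\bigcap_nD_{\le n}M$ for every $\N$-word $D$.
\item[(ii)] If $E$ is a cyclic word and $E^nM=E''$ for some $n$, then Definition~\ref{d:stable}(b) holds for $E$, and $K_E(M)=0$.
\end{itemize}
In particular, if every chain $D_{\le n}M$ stabilizes, then $M$ is stable and lies in $\cS$.
\end{lem}

\begin{proof}
(i) Let $m\in\bigcap_n\ell D_{\le n}M$. The sets $\ell^{-1}m\cap D_{\le n}M$ are nested cosets of the subspaces $\ell^{-1}0\cap D_{\le n}M$, so they have a common element $m'$. Repeating this with $m'$ and $D$, and so on, produces the required sequence.

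(ii) The first assertion is clear. By Lemma~\ref{l:K}, $T^nK_E(M)=0$ and $T$ is injective, giving the second.

The last statement now follows from Theorem~\ref{t:stable}.
\end{proof}

The $D_{\le n}M$ are pp-definable subgroups, and a $\Sigma$-pure-injective module has the descending chain condition on these \cite[\S4.4.2]{Pr}. So the lemma applies to such modules.

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
An element killed by all arrows lies in $\Ker z$. By the string algebra axioms this applies to the elements of $xM\cap yM$ for distinct arrows $x,y$, and to those of $\Ker x\cap yM$ if $xy$ is a word. These spaces are therefore finite dimensional.

As in \cite[Lemma 10.1]{CB}, the chain $D_{\le n}M$ stabilizes unless $D$ is direct and repeating. This is clear if $D$ is eventually inverse. If $D$ is direct and non-repeating, no primitive cycle begins with $D_1$, so $D_1M\subseteq\Ker z$ is finite dimensional. If $D$ is neither direct nor eventually inverse, then $D=Bx^{-1}yH$, and we use that
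\[
Bx^{-1}yH_{\le n}M=Bx^{-1}(xM\cap yH_{\le n}M).
\]

The hypothesis of Lemma~\ref{l:chains}(i) holds. Indeed, if $\ell$ is inverse then $\ell^{-1}0=0$; if $\ell$ and $D_1$ are direct then $\ell^{-1}0\cap D_1M$ is finite dimensional; and if $D_1$ is inverse then $D_{\le n}M$ stabilizes. This gives Definition~\ref{d:stable}(a). By Lemma~\ref{l:chains}(ii) it also gives (b), and $K_E(M)=0$, for each $E$ which is not a primitive cycle.

Let $P$ be a primitive cycle with head $v$. Then
\[
(P^{-1})''=e_vM,\qquad(P^{-1})'=\bigcup_n\Ker P^n,\qquad P''=\bigcap_nP^nM,
\]
so $K_P(M)$ is the module in the statement, with $T$ acting as $P$. Two distinct primitive cycles at $v$ have zero product, so $PM\cap\Ker P\subseteq\Ker z$. Hence $P^nM\cap\Ker P$ is constant for $n\ge n_0$, say.

We show by induction on $j$ that if $n\ge n_0$, $t\in P^nM$ and $P^jt=0$, then $t\in P^{n+1}M$. For $j\ge1$ we have $P^{j-1}t\in P^{n+j-1}M\cap\Ker P$, so $P^{j-1}t=P^{n+j}t'$ for some $t'$, and the induction applies to $t-P^{n+1}t'$. It follows that $P^{n_0}M\cap(P^{-1})'\subseteq P''$. Thus $M$ is stable, and the criterion follows from Theorem~\ref{t:stable}.

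Now let $M_0$ be as in the statement. As $k[z]$-modules, $e_vM_0$ is artinian and $e_v(M/M_0)$ is finitely generated \cite[Lemmas 3.3, 3.4]{CB}. So $z$ has finite-dimensional kernel on $e_vM$.

We claim that $K_P(M)$ is torsion-free. As $T$ is injective, it suffices to consider an element $m$ with $f(P)m\in(P^{-1})'+P''$, where $f(0)=1$. Since $f(P)$ is invertible on $(P^{-1})'$, we may change $m$ within its class so that $f(P)m\in P''$. Then $W=P''+k[P]m$ satisfies $W\subseteq PW$, so $m\in P''$, proving the claim. Since $P(z-P)=0$, the action of $z$ on $e_vM$ induces $T$ on $K_P(M)$. The torsion module $e_vM_0$ therefore has zero image in $K_P(M)$. So $K_P(M)$ is finitely generated, and hence free.

Finally let $M(C,V)$ be a summand of $M$. If $C$ has both kinds of letters, one of its cells lies in some $xM\cap yM$ with $x\ne y$, so $V$ is finite dimensional. Otherwise we may take $C$ direct, and then $V\cong b_0\otimes V$ is a $k[z]$-submodule of some $e_vM$, with $z$ acting as $T$. Its image in $M/M_0$ is a finitely generated $k[z]$-module on which $z$ is onto, so is finite dimensional. The assertions about $V$ follow.
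\end{proof}

\section{Approximation by automorphisms}
A $\Phi$-isomorphism between modules in $\cS$ need not be surjective. We show that on any finite set it can be imitated by one which is.

\begin{lem}[Approximation Lemma]\label{l:approx}
Let $N\in\cS$, let $X$ be a finite subset of $N$, and let $u\in\End(N)$ satisfy $\Phi(u)=1$. There is an automorphism $\alpha$ of $N$ with $\Phi(\alpha)=1$ which agrees with $u$ on $X$.
\end{lem}

\begin{proof}
Put $\phi=1-u$. It is enough to find a locally nilpotent endomorphism $\phi_0$ with $\Phi(\phi_0)=0$ which agrees with $\phi$ on $X$, for then we take $\alpha=1-\phi_0$. Let $p$ be the projection onto a finite sum of the given summands of $N$ containing $X$ and $\phi(X)$. Replacing $\phi$ by $p\phi p$, we reduce to the case that $N$ is a finite direct sum of string and band modules.

\emph{Construction.} On band summands put $\phi_0=\phi$. For a string summand $M(C)$, with index set $I$, choose a non-empty finite interval $[i',i]\subseteq I$ which contains the indices occurring in $X$, the indices of the roots, and the least and greatest elements of $I$ if they exist. Put $\phi_0(b_j)=\phi(b_j)$ for $j\in[i',i]$.

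Suppose that $I$ is unbounded above, and let $D=C_{>i}$. Since $\phi(b_i)\in D^+(N)$, Lemma~\ref{l:cells} gives
\[
\phi(b_i)=m_i+x_1+\dots+x_s,
\]
where $m_i\in D^-(N)$ and the $x_t$ are non-zero elements of distinct cells having $D$ as one of their words. Extend $m_i$ to an eventually zero sequence $(m_j)_{j\ge i}$ with $m_{j-1}\in C_jm_j$. Let $x_{t,j}$ be the result of moving $x_t$ through $j-i$ steps along $D$ within its own summand. For fixed $j$, the $x_{t,j}$ are non-zero and lie in distinct cells. Define
\begin{equation}\label{e:phi0}
\phi_0(b_j)=m_j+x_{1,j}+\dots+x_{s,j}\qquad(j\ge i).
\end{equation}
Proceed symmetrically if $I$ is unbounded below.

By Lemma~\ref{l:maps}(i), $\phi_0$ is a homomorphism. It agrees with $\phi$ on $X$, on the band summands, on at least one basis element of each string summand, and on all roots. Hence $\Phi(\phi_0)=\Phi(\phi)=0$.

\emph{Local nilpotence.} For cells $c,c'$ at the same vertex, write $c'<c$ if each word of $c'$ is at most the word of $c$ of the same sign, with strict inequality for at least one sign. As $\phi_0$ is zero on refined functors, $\phi_0(c)\subseteq\sum_{c'<c}c'$.

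Suppose $\phi_0$ is not locally nilpotent. If an element of a cell is killed by no power of $\phi_0$, then the same holds for one of the finitely many components of its image. So there is an infinite sequence $c_1>c_2>\dots$ of cells such that $\phi_0(c_n)$ has a non-zero component in $c_{n+1}$. The $c_n$ are distinct.

There are finitely many ends. Choose disjoint half-lines of cells, one running out to each end. These contain all but finitely many cells, and no band cells. For $j$ large in \eqref{e:phi0}, we have $m_j=0$, and each $x_{t,j}$ lies either in a band cell or on a half-line, where its outward word is the outward word $C_{>j}$ of $b_j$. Thus, after discarding finitely many terms, we may assume that
\begin{itemize}
\item all $c_n$ lie on half-lines and have the same outward word;
\item each step from $c_n$ to $c_{n+1}$ is given by a term $x_{t,j}$ of \eqref{e:phi0} or its mirror image, with $m_{j'}=0$ for all $j'\ge j$;
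\item a half-line containing one $c_n$ contains infinitely many.
\end{itemize}
The inward words of the $c_n$ then strictly decrease.

Consider a half-line containing some $c_n$. Two of its cells have the same outward word, so this word is repeating. If the end were not free, then by \S\ref{s:ends} the inward words of the cells with this outward word would increase going outwards, so could not contain an infinite decreasing sequence. Hence the end is free.

In particular $c_1$ and $c_2$ lie on free ends. Say the step between them is given by $x_{t,j}$. Increase $j$ until the outward word of $b_j$ is $E^{-\infty}$ with $E\in\cE$. Then $x_{t,j}$ is a non-zero component of $\phi_0(b_j)$, lying on a free end in a cell with outward word $E^{-\infty}$. That cell gives one of the $k$-basis elements of $K_E(N)$ described before Lemma~\ref{l:free}. So $K_E(\phi_0)\ne0$, a contradiction.
\end{proof}

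\section{Summands of countable dimension}
\label{s:countable}
In this section $L=M\oplus M'$, where $L\in\cS$ and $M$ has at most countable dimension. We write $\iota:M\to L$ for the inclusion and $g:L\to M$ for the projection.

\begin{lem}\label{l:summandadapted}
The module $M$ is adapted.
\end{lem}

\begin{proof}
The module $K_E(M)$ is a summand of the free $k[T]$-module $K_E(L)$, so is free. Each non-zero element of $\Kb_E(L)$ lies in $\Kb_B^+(L)\setminus\Kb_B^-(L)$ for a unique $B\in\cB_E$, namely the largest word among the generators which it involves. All these functors are additive, so the same holds for $\Kb_E(M)$. Call $B$ the word of the element, and call its class in $\Kb_B^+/\Kb_B^-$ its leading term.

Take a basis $x_1,x_2,\dots$ of $\Kb_E(M)$. We modify its members in turn so that their leading terms become linearly independent. If the leading term of $x_n$ is a combination of those of $x_1,\dots,x_{n-1}$, subtract that combination of these elements from $x_n$. This lowers the word of $x_n$. It can happen only finitely often, as each time the word was that of one of $x_1,\dots,x_{n-1}$.

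For the resulting basis, the word of a linear combination is the largest of the words involved. So we can take $U_B$ to be the span of the basis elements with word $B$.
\end{proof}

\begin{pro}\label{p:countable}
The module $M$ belongs to $\cS$.
\end{pro}

\begin{proof}
By Lemmas~\ref{l:summandadapted} and~\ref{l:realize} there is a $\Phi$-isomorphism $\theta:N\to M$ with $N\in\cS$. It is injective, so $N$ has at most countable dimension. Lemma~\ref{l:lift} gives $h:L\to N$ with $\Phi(\theta h)=\Phi(g)$. Then $\psi=h\iota:M\to N$ satisfies $\Phi(\psi)=\Phi(\theta)^{-1}$.

We claim that for any finite subset $Y$ of $M$ there is $\theta':N\to M$ with $\Phi(\theta')=\Phi(\theta)$ and $\theta'\psi(y)=y$ for all $y\in Y$. Indeed, the endomorphism $u=\theta\psi\oplus1_{M'}$ of $L$ has $\Phi(u)=1$. Take an automorphism $\alpha$ as in Lemma~\ref{l:approx}, agreeing with $u$ on $Y$, and put $\theta'=g\alpha^{-1}\iota\theta$. Then $\Phi(\theta')=\Phi(\theta)$, and $\theta'\psi(y)=g\alpha^{-1}u(y)=y$.

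Let $n_1,n_2,\dots$ span $N$ and let $m_1,m_2,\dots$ span $M$. Starting from $\theta_0=\theta$ and $X_0=\emptyset$, we construct homomorphisms $\theta_i:N\to M$ and finite subsets $X_i\supseteq X_{i-1}$ of $N$ with
\[
\Phi(\theta_i)=\Phi(\theta),\qquad\theta_i|_{X_{i-1}}=\theta_{i-1}|_{X_{i-1}},\qquad n_i\in X_i,\qquad m_i\in\theta_i(X_i).
\]
Given $\theta_{i-1}$ and $X_{i-1}$, take $\theta'$ as in the claim for $Y=\theta_{i-1}(X_{i-1})\cup\{m_i\}$. Since $\Phi(\psi\theta_{i-1})=1$, Lemma~\ref{l:approx} gives an automorphism $\beta$ of $N$ with $\Phi(\beta)=1$ which agrees with $\psi\theta_{i-1}$ on $X_{i-1}$. Put
\[
\theta_i=\theta'\beta,\qquad X_i=X_{i-1}\cup\{n_i,\ \beta^{-1}\psi(m_i)\}.
\]
On $X_{i-1}$ we have $\theta_i=\theta'\psi\theta_{i-1}=\theta_{i-1}$, and $\theta_i(\beta^{-1}\psi(m_i))=m_i$, as required.

On each element of $N$ the $\theta_i$ are eventually constant, so they converge to a homomorphism $N\to M$. Its image contains every $m_i$. It is injective because each $\theta_i$ is, by Lemma~\ref{l:mono}.
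\end{proof}

\section{Proofs of the main results}
\label{s:main}
It remains to remove the bound on the dimension. A band module need not be a direct sum of countably generated modules, so Kaplansky's theorem \cite{Ka} does not apply as it stands. We use the Splitting Lemma to get round this.

Call a short exact sequence \emph{word-exact} if it stays exact under $\Hom(M(C),-)$ for all words $C$, periodic or not. If $L\in\cS$ has a given decomposition, call a submodule \emph{standard} if it is the sum of some of the string summands and of a submodule $M(C,V_1)$, with $V_1\subseteq V$, of each band summand $M(C,V)$.

\begin{lem}\label{l:standard}
If $L_1\subseteq L_2$ are standard submodules, then $L_2/L_1\in\cS$, and $0\to L_1\to L_2\to L_2/L_1\to0$ is word-exact.
\end{lem}

\begin{proof}
The sequence is a direct sum of split sequences of string modules and of sequences
\[
0\to M(D,V_1)\to M(D,V_2)\to M(D,V_2/V_1)\to0.
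\]
It suffices to lift any $h:M(C)\to M(D,V_2/V_1)$ by a map which kills each $b_j$ killed by $h$. For then the lifts of the components of a map $M(C)\to L_2/L_1$ combine to a map into the direct sum $L_2$.

Write $h(b_j)=\sum_ib_i\otimes w_{ij}$, with $i$ running over one period of $D$. An arrow sends each cell either to zero, or onto a cell by a power of $T$, and no two cells are sent onto the same one. So the conditions in Lemma~\ref{l:maps}(i) are equations of the forms $w_{ij}=0$ and $w_{ij}=T^aw_{i',j+1}$. Each unknown $w_{ij}$ is tied to at most one unknown with second index $j+1$ and at most one with second index $j-1$. The unknowns thus fall into chains. On a chain where the $w_{ij}$ are zero, lift them to zero. On any other chain there is no equation of the first form, so we can lift one entry arbitrarily to $V_2$ and let it determine the others.
\end{proof}

Fix representatives of the equivalence classes of periodic words. By a \emph{frame} for $M$ we mean a family of homomorphisms $M(C^\lambda)\to M$ from string modules, together with an $R$-submodule $W_C\subseteq X_C(M)$ for each representative $C$, such that the resulting map
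\[
\bigoplus_\lambda M(C^\lambda)\oplus\bigoplus_CM(C,W_C)\to M
\]
is an isomorphism. A module has a frame if and only if it is in $\cS$. By Lemma~\ref{l:cells}, $W_C$ is then a complement to the kernel of $\pi:X_C(M)\to F_C(M)$.

\begin{lem}\label{l:extend}
Let $0\to M_1\to M_2\to M_3\to0$ be word-exact, with $M_1,M_3\in\cS$. Any frame for $M_1$ extends to one for $M_2$, by adding string modules and enlarging the $W_C$.
\end{lem}

\begin{proof}
Choose a frame for $M_3$, and lift its maps from string modules to $M_2$. For a periodic word $C$, let $W_1\subseteq X_C(M_1)$ and $W_3\subseteq X_C(M_3)$ be the submodules in the two frames, and let $Y$ be the inverse image of $W_3$ in $X_C(M_2)$. By word-exactness $Y/X_C(M_1)\cong W_3$.

By Lemma~\ref{l:splitting}, $X_C(M_1)=J\oplus W_1$ with $J$ injective. The projection onto $J$ therefore extends to a map $Y\to J$. Its kernel $W_2$ fits into an exact sequence $0\to W_1\to W_2\to W_3\to0$, which stays exact under $M(C,-)$ since $M(C)$ is free over $R$. Taking these $W_2$ and both families of strings, we obtain a morphism from a short exact sequence to the given one, with isomorphisms as the outer maps. So the middle map is an isomorphism.
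\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:summands}]
Let $M=eL$, where $e$ is an idempotent endomorphism of $L$. Any subspace of countable dimension lies in a standard submodule of countable dimension. Alternating this observation with applications of $e$, we see that each element of $L$ lies in an $e$-invariant standard submodule of countable dimension. Sums of $e$-invariant standard submodules are of the same kind. Hence $L$ is the union of a continuous well-ordered chain $(L_\alpha)$ of them, with $L_0=0$ and each $L_{\alpha+1}/L_\alpha$ of countable dimension.

Put $M_\alpha=eL_\alpha$. The sequence $0\to M_\alpha\to M_{\alpha+1}\to M_{\alpha+1}/M_\alpha\to0$ is a direct summand of the corresponding sequence for $L$. By Lemma~\ref{l:standard} it is word-exact, and by Proposition~\ref{p:countable} its last term is in $\cS$. Using Lemma~\ref{l:extend} at successor ordinals and unions at limit ordinals, we construct an increasing family of frames for the $M_\alpha$. Their union is a frame for $M$.

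The precise description of $M$ follows from Lemma~\ref{l:cells}, since $F_C(M)$ is a direct summand of $F_C(L)$ for every word $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
If $M\in\cS$, use projections onto finite subsums. Conversely, the condition passes to direct summands, so we may assume that $M$ is generated by $m_1,m_2,\dots$. Put $r_0=1$. Given $r_{n-1}\in\End(M)$, choose $L_n\in\cS$ and maps $g_n:M\to L_n$ and $h_n:L_n\to M$ such that $h_ng_n$ fixes $r_{n-1}(m_n)$, and put $r_n=(1-h_ng_n)r_{n-1}$.

Then $r_n$ kills $m_1,\dots,m_n$, so each element of $M$ is killed by almost all $r_n$. Thus the maps $g_nr_{n-1}$ define a homomorphism $M\to\bigoplus_nL_n$. It is split by the $h_n$, as
\[
\sum_nh_ng_nr_{n-1}=\sum_n(r_{n-1}-r_n)=1.
\]
Now apply Theorem~\ref{t:summands}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pp}]
By Theorem~\ref{t:kernel}, a finitely controlled module is a direct sum of string modules and finite-dimensional band modules. The string summands are finitely controlled, and they are finitely generated if the module is. So both statements follow from Theorem~\ref{t:summands}, together with the fact that a summand of a direct sum of finite-dimensional $R$-modules is again such a direct sum \cite{W}.
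\end{proof}

\end{document}
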